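\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\newcommand{\ra}{\rightarrow}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oq}{\overline{\mathbb Q}}
\newcommand{\oqp}{\overline{\mathbb Q_p}}
\newcommand{\op}{\mathrm{ord}_p\hspace{1pt}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\fB}{\mathfrak B}
\newcommand{\tG}{\widetilde\Gamma}

\title{A closed formula for the absolute Frobenius on Fermat curves at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

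\begin{document}

\maketitle

\begin{abstract}
We give a closed formula, with no root of unity ambiguity, for the action of the Weil group of $\Q_p$ on the de Rham cohomology of all Fermat curves.
It holds for every prime $p$, and so includes the case of $p=2$ and even degree, which Coleman's formula does not cover.
The proof combines monomial relations on CM-periods with a $p$-adic form of Stirling's formula.
It needs neither a continuity assumption nor the stable reduction of the curves.
\end{abstract}

\section{Introduction}

Let $B(a,b)=\Gamma(a)\Gamma(b)/\Gamma(a+b)$ be the beta function.
We start from three classical formulas:
\begin{align}
&\text{Euler's limit:}&&\Gamma(z)=\lim_{c\ra\infty}B(z,c)c^z, \label{euler}\\
&\text{Gauss' multiplication:}&&\prod_{k=0}^{d-1}\Gamma(\tfrac{z+k}{d})=\sqrt{2\pi}^{\,d-1}d^{\frac12-z}\,\Gamma(z), \label{gauss}\\
&\text{Stirling's expansion:}&&\Gamma(z)\sim\sqrt{2\pi}\,z^{z-\frac12}e^{S(z)-z}. \label{stirling}
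\end{align}
Here
\begin{align} \label{S}
S(z):=\sum_{k=1}^\infty\frac{B_{2k}}{2k(2k-1)}z^{1-2k},
\end{align}
where the $B_{2k}$ are the Bernoulli numbers.
This series diverges over $\mathbb C$, but converges $p$-adically for $|z|_p>1$.
We shall see that each of (\ref{euler}), (\ref{gauss}), (\ref{stirling}) has a counterpart for the absolute Frobenius on Fermat curves, and that the counterpart of (\ref{stirling}) is an equality.

On the Fermat curve $F_N\colon x^N+y^N=1$ we put $t:=x^N$ and, for positive $a,b\in\frac1N\Z$,
\begin{align*}
\eta_{a,b}:=t^{a-1}(1-t)^{b-1}dt=Nx^{Na-1}y^{Nb-N}dx.
\end{align*}
We call $(a,b)$ \emph{generic} if none of $a,b,a+b$ is an integer.
Then $\eta_{a,b}$ is of the second kind and is regular on the affine curve.
Its class spans an eigenspace of $\mu_N\times\mu_N$ in $H^1_{\mathrm{dR}}(F_N)$, and these eigenspaces span $H^1_{\mathrm{dR}}(F_N)$.

\begin{thm}[{\cite[Appendix]{Gr}, \cite[Proposition 4.9]{Ot}}] \label{rohrlich}
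There is a class $\gamma_0\in H_1(F_N(\mathbb C),\Q)$ such that $\int_{\gamma_0}\eta_{a,b}=B(a,b)$ for all generic $(a,b)$.
\end{thm}

Let $p$ be a prime, and fix embeddings of $\oq$ into $\mathbb C$ and $\oqp$.
The Jacobian of $F_N$ has potentially good reduction, so each element $\tau$ of the Weil group $W_p\subset\mathrm{Gal}(\oqp/\Q_p)$ gives a $\tau$-semilinear operator $\Phi_\tau$ on $H^1_{\mathrm{dR}}(F_N)\otimes\oqp$ (see \S\ref{secbeta}).
It commutes with $\mu_N\times\mu_N$.
Hence, if $a',b'>0$ satisfy $\tau(e^{2\pi ia})=e^{2\pi ia'}$ and $\tau(e^{2\pi ib})=e^{2\pi ib'}$, we can write
\begin{align} \label{entry}
\Phi_\tau(\eta_{a,b})=B_\tau(\bm a,\bm b)\,\eta_{a',b'},\qquad \bm a:=(a,a'),\ \bm b:=(b,b'),
\end{align}
with $B_\tau(\bm a,\bm b)\in\oqp^\times$ independent of $N$.
The following is known about these numbers.
\begin{itemize}
\item Coleman \cite[Theorems 1.7, 3.13]{Co} computed them when $p\nmid N$, and when $p\mid N$ and $p$ is odd.
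The second case rests on the stable reduction of Fermat curves \cite{CM}.
Its formula involves a product with fractional exponents over an orbit of multiplication by $2$; see the account in \cite[\S5]{Ka1}.
\item For odd $p$, Kashio \cite{Ka1,Ka2} simplified Coleman's formula modulo the group $\mu_\infty$ of roots of unity.
In \cite[Theorem 3.5, Corollary 3.6]{Ka3} he derived its unramified part from functional equations.
That derivation assumes two $p$-adic continuity properties, one of which is verified there.
It leaves two constants undetermined, to be found by computing on one curve, and it works modulo $\mu_\infty$.
\item For $p=2$, Obus \cite[\S3]{Ob} computed the \emph{valuation} of $B_\tau(\bm a,\bm b)$ for $\tau$ in the inertia group, using the stable reduction of cyclic covers of degree $2^n$.
This completed the proof of Colmez's product formula \cite{Cz} for abelian CM-fields.
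\end{itemize}

Our main result (Theorem \ref{main}) is the equality
\begin{align*}
B_\tau(\bm a,\bm b)=\frac{\Gamma_\tau(\bm a)\Gamma_\tau(\bm b)}{\Gamma_\tau(\bm a+\bm b)}
\end{align*}
for all $p$, all $N$ and all generic $(a,b)$, with an explicit function $\Gamma_\tau$ (Definition \ref{gammatau}).
Compared with the main theorem of \cite{Ka3}, there is no assumption, no undetermined constant and no root of unity ambiguity, and both the ramified case and the prime $2$ are included.
For odd $p$ the numbers $B_\tau(\bm a,\bm b)$ were determined by Coleman, and what is new is the closed form and the proof.
For $p=2$ and even $N$ we know of no earlier general formula, even modulo $\mu_\infty$.

We keep the idea of \cite{Ka3} that functional equations of the gamma function should be obtained from monomial relations on periods.
However, we supplement them by the behaviour at infinity, instead of continuity.
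The following simple statement shows why this is enough.

\begin{prp} \label{toy}
Let $f\colon\Q_p-\Z_p\ra\mathbb C_p^\times$ satisfy $f(z)=\prod_{k=0}^{p-1}f(\frac{z+k}p)$, and assume that $f(z)\ra1$ as $|z|_p\ra\infty$. Then $f=1$.
\end{prp}

\begin{proof}
By iteration, $f(z)$ is a product of $p^l$ values of $f$ at points of absolute value $p^l|z|_p$.
For $0<r<1$, the disc $|x-1|_p\leq r$ is a multiplicative group.
It contains all these values when $l$ is large, and hence contains $f(z)$.
\end{proof}

Thus only the leading term of Stirling's formula has to be obtained from geometry.
As over $\mathbb C$, it comes from a Gaussian integral at the critical point of $t^a(1-t)^b$.

\begin{rmk}
The congruences which Kashio deduced from Coleman's formula are the form taken over $\Q$ by his reciprocity conjecture for totally real fields {\rm\cite[Conjecture 4]{Ka2}}.
Corollary {\rm\ref{kashio}} proves them for the missing prime $p=2$.
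We prove nothing about the conjecture over other base fields.
The function $\Gamma_\tau$ may also be viewed as a crystalline counterpart of Anderson's hyperadelic gamma function {\rm\cite{An}}; compare {\rm\cite{Ba}}.
\end{rmk}

The paper is organized as follows.
In \S\ref{secdef} we derive exact functional equations for $B_\tau$ and define $\Gamma_\tau$.
In \S\ref{secmr} we characterize $\Gamma_\tau$, and deduce the main theorem from two asymptotic formulas (Proposition \ref{asymp}).
These formulas are proved in \S\ref{secas}.

\section{The Frobenius in terms of periods and gamma functions} \label{secdef}

From now on $|\ |$ is the $p$-adic absolute value, $\log$ is Iwasawa's logarithm, and $\exp$ is the usual power series, used only where it converges.
Note that $\exp$ and $\log$ are mutually inverse between $2p\Z_p$ and $1+2p\Z_p$.
We fix $\tau\in W_p$ and put
\begin{align*}
n:=\deg\tau,\qquad q:=p^n,\qquad \chi:=\text{the $p$-adic cyclotomic character of }\tau.
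\end{align*}
Here $\tau$ acts on the residue field by $x\mapsto x^q$.
We assume $n\geq0$, which loses nothing since we may replace $\tau$ with $\tau^{-1}$.

\begin{dfn}
\begin{enumerate}
\item Let $\Lambda$ be the group of pairs $\bm z=(z,z')\in\Q^2$ with $\tau(e^{2\pi iz})=e^{2\pi iz'}$, and let $\Lambda_+$ be the subset where $z,z'>0$.
We put $\bm h:=(\frac12,\frac12)\in\Lambda$.
Note that $z'-\chi z\in\Z_p$ for $\bm z\in\Lambda$.
\item Let $\bm z\in\Lambda_+$, $d\in\mathbb N$ and $0\leq k<d$.
We put $\bm z_k:=(\frac{z+k}d,\frac{z'+k'}d)$, where $k'$ is the unique integer with $0\leq k'<d$ and $\bm z_k\in\Lambda$.
The map $k\mapsto k'$ is a permutation, so $\sum_k(\bm z_k-\bm h)=\bm z-\bm h$.
\item For $x\in\oqp^\times$ and $\bm z\in\Lambda$, choose $N$ with $Nz\in\Z$ and $w$ with $w^N=x$, and put
\begin{align*}
[x]^{\bm z}:=\tau(w^{Nz})/w^{Nz'}.
\end{align*}
This does not depend on the choices, and is a homomorphism in each of $x$ and $\bm z$.
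\item For $y\in\oqp$, choose $w\in\oqp$ with $|w-1|<1$ and $\log w=y$, and put
\begin{align*}
\varepsilon(y):=\tau(w)/w^\chi.
\end{align*}
Since $w$ is unique up to $\mu_{p^\infty}$, this is a well-defined homomorphism.
For $y\in2p\Z_p$ it equals $\exp((1-\chi)y)$.
\end{enumerate}
\end{dfn}

If we take $w$ with $|w-1|<1$ and $w^N=\exp y$ in (iii), we obtain
\begin{align} \label{kummer}
[\exp y]^{\bm z}=\varepsilon(yz)\exp\big(y(\chi z-z')\big)\qquad(y\in2p\Z_p,\ \bm z\in\Lambda).
\end{align}

\subsection{The period-valued beta function} \label{secbeta}

Let $A$ be an abelian variety over $\Q_p$ with potentially good reduction.
The isomorphism of Berthelot and Ogus \cite[Theorem 2.4]{BO} identifies $H^1_{\mathrm{dR}}(A)\otimes\oqp$ with the crystalline cohomology of the reduction, tensored with $\oqp$.
We put $\Phi_\tau:=\Phi_{\mathrm{cris}}^n\otimes\tau$ on this space, where $\Phi_{\mathrm{cris}}$ is the absolute Frobenius.
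For a curve we apply this to its Jacobian.
The same expression defines $\Phi_\tau$ on the subring $B_{\mathrm{cris}}\oqp$ of $B_{\mathrm{dR}}$.
The $p$-adic period integral satisfies $\Phi_\tau(\int_{\gamma,p}\xi)=\int_{\gamma,p}\Phi_\tau\xi$ for rational homology classes $\gamma$, and the $p$-adic period of $\mathbb G_m$ satisfies $\Phi_\tau((2\pi i)_p)=q(2\pi i)_p$.
See \cite[\S\S5, 6]{Ka1}.

For positive rational numbers $a,b$ we put
\begin{align*}
\fB(a,b):=
\begin{cases}
\int_{\gamma_0,p}\eta_{a,b} & \text{if $(a,b)$ is generic},\\
B(a,b) & \text{if $a\in\Z$ or $b\in\Z$},\\
\frac{B(a,b)}{2\pi i}\,(2\pi i)_p & \text{if $a,b\notin\Z$ and $a+b\in\Z$}.
\end{cases}
\end{align*}
In the second case $B(a,b)$ is rational, and in the third case $B(a,b)/2\pi i$ is algebraic.
We extend $B_\tau$ to all $\bm a,\bm b\in\Lambda_+$ by
\begin{align} \label{Btau}
B_\tau(\bm a,\bm b):=\Phi_\tau(\fB(a,b))/\fB(a',b')\in\oqp^\times.
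\end{align}
This agrees with (\ref{entry}) in the generic case.

We use the following theorem of Deligne \cite[Theorem 2.11]{De} and Blasius \cite[Theorem 0.3]{Bl}.
Consider a tensor product of copies of $H^1$ of abelian varieties over $\oq$, their duals, and Tate twists.
Then a rational Betti class of Hodge type $(0,0)$ in it has the same image under the complex and the $p$-adic comparison isomorphisms, and this image is a de Rham class defined over $\oq$.

Let $\langle x\rangle\in[0,1)$ be the fractional part of $x$, and put
\begin{align*}
w_{a,b}(j):=\langle ja\rangle+\langle jb\rangle-\langle j(a+b)\rangle.
\end{align*}

\begin{lmm} \label{monomial}
Let $a_l,b_l\in\frac1N\Z$ be positive and let $e_l\in\Z$, for finitely many $l$.
Assume that $\sum_le_lw_{a_l,b_l}(j)=0$ for all $j$ prime to $N$.
Then $\prod_lB(a_l,b_l)^{e_l}$ is algebraic and is equal to $\prod_l\fB(a_l,b_l)^{e_l}$.
\end{lmm}

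\begin{proof}
For generic $(a,b)$, let $v_{a,b}\in H^1(F_N(\mathbb C),\oq)$ be the vector which has the same eigencharacter as $\eta_{a,b}$ and takes the value $1$ on $\gamma_0$.
The two comparison isomorphisms send it to $B(a,b)^{-1}\eta_{a,b}$ and to $\fB(a,b)^{-1}\eta_{a,b}$.
In the other two cases we have a vector $v_{a,b}$ with the same property in the Betti realization of $\Q(0)$ or $\Q(-1)$, tensored with $\oq$, if we read $\eta_{a,b}$ as the standard de Rham generator.

Apply to the coefficients of $v_{a,b}$ an automorphism of $\oq$ which acts on $\mu_N$ as the $j$th power.
The result has Hodge type $(w_{a,b}(-j),w_{a,b}(j))$.
Indeed, in the generic case the eigenspace of $\eta_{a,b}$ is holomorphic exactly when $\langle a\rangle+\langle b\rangle<1$; in the other two cases $w_{a,b}$ is constantly $0$ or $1$.
So all conjugates of $\bigotimes_lv_{a_l,b_l}^{\otimes e_l}$ have type $(0,0)$, and this vector is a $\oq$-linear combination of rational classes of type $(0,0)$.
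The theorem quoted above now gives the assertion.
\end{proof}

\begin{prp} \label{relations}
The function $B_\tau$ is symmetric, and for $\bm a,\bm b,\bm c,\bm z\in\Lambda_+$ and $d\in\mathbb N$ we have
\begin{gather}
B_\tau(\bm a,\bm b)B_\tau(\bm a+\bm b,\bm c)=B_\tau(\bm a,\bm b+\bm c)B_\tau(\bm b,\bm c), \label{cocycle}\\
\prod_{k=0}^{d-1}B_\tau(\bm z_k,\bm c)=[d]^{d\bm c}B_\tau(\bm z,d\bm c)\prod_{l=1}^{d-1}B_\tau(l\bm c,\bm c), \label{multB}\\
\frac{B_\tau(\bm a+(1,0),\bm b)}{B_\tau(\bm a,\bm b)}=\frac a{a+b},\qquad
\frac{B_\tau(\bm a+(0,1),\bm b)}{B_\tau(\bm a,\bm b)}=\frac{a'+b'}{a'}. \label{shiftB}
\end{gather}
\end{prp}

\begin{proof}
The classical beta function satisfies
\begin{gather*}
B(a,b)=B(b,a),\qquad B(a+1,b)=\tfrac a{a+b}B(a,b),\\
B(a,b)B(a+b,c)=B(a,b+c)B(b,c),\\
\prod_{k=0}^{d-1}B(\tfrac{z+k}d,c)=d^{dc}B(z,dc)\prod_{l=1}^{d-1}B(lc,c),
\end{gather*}
the last by (\ref{gauss}).
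Each of these relations satisfies the hypothesis of Lemma \ref{monomial}.
For the last one this follows from $\sum_k\langle j\frac{z+k}d\rangle=\langle jz\rangle+\frac{d-1}2$, and for the others it is clear.
Hence they hold for $\fB$.
We apply $\Phi_\tau$ to each relation and divide by the same relation for the primed variables.
\end{proof}

\subsection{The gamma function attached to $\tau$}

Let $\Gamma_p\colon\Z_p\ra\Z_p^\times$ be Morita's gamma function.
It is continuous, and $\Gamma_p(k+1)=(-1)^{k+1}\prod_{1\leq j\leq k,\,p\nmid j}j$ for $k\geq0$.
On $\Q_p-\Z_p$ we use Diamond's function
\begin{align*}
G_p(z):=(z-\tfrac12)\log z-z+S(z),
\end{align*}
with $S$ as in (\ref{S}).
It is continuous and satisfies \cite{Di}
\begin{align} \label{diamond}
G_p(z+1)=G_p(z)+\log z,\qquad G_p(z)=\sum_{k=0}^{p-1}G_p(\tfrac{z+k}p).
\end{align}
For $\bm z\in\Lambda_+$ with $z\notin\Z_p$, we put $m:=z'-\chi z\in\Z_p$ and
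\begin{align*}
R(\bm z)&:=\chi\cdot(S(z)-z)+(z'-\tfrac12)\log(\chi z)-G_p(z'),\\
\sg(\bm z)&:=
\begin{cases}
(-1)^{m(m-1)/2} & \text{if $p=2$ and $|z|=2$},\\
1 & \text{otherwise}.
\end{cases}
\end{align*}

\begin{lmm} \label{Rsmall}
We have $R(\bm z)\in2p\Z_p$, and $R(\bm z)\ra0$ as $|z|\ra\infty$, uniformly in $z'$.
\end{lmm}

\begin{proof}
Put $x:=\chi z$. Then
\begin{align*}
R(\bm z)=\sum_{k=1}^\infty\frac{(\chi^{2k}-1)B_{2k}}{2k}\cdot\frac{x^{1-2k}}{2k-1}-\big(G_p(x+m)-G_p(x)-m\log x\big).
\end{align*}
By the theorems of von Staudt--Clausen and Kummer, $(\chi^{2k}-1)B_{2k}/2k\in2\Z_p$.
Also $|x^{1-2k}/(2k-1)|\leq|x|^{-1}$.
If $m$ is replaced with a positive integer, the expression in parentheses equals $\sum_{j=0}^{m-1}\log(1+j/x)$ by (\ref{diamond}).
This lies in $2p\Z_p\cap x^{-1}\Z_p$.
By continuity the same holds for all $m\in\Z_p$.
\end{proof}

We fix $\varpi$ with $\varpi^{p-1}=-p$.
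Then $\omega:=\tau(\varpi)/\varpi\in\mu_{p-1}$ is congruent to $\chi$ modulo $p$, so $\chi_1:=\chi/\omega$ lies in $1+p\Z_p$.
When $p=2$, we define $\nu=\pm1$ by $\tau(i)=\nu i$, so that $\nu\equiv\chi\bmod4$.

\begin{dfn} \label{gammatau}
We define a constant $g_\tau$ and a function $\Gamma_\tau\colon\Lambda_+\ra\oqp^\times$.
\begin{enumerate}
\item Let $z\in\Z_p$ and $0<z,z'\leq1$.
Let $z^{(j)}\in(0,1]$ be congruent to $p^jz$ modulo $\Z$, so that $z^{(n)}=z'$, and put $m_j:=pz^{(j-1)}-z^{(j)}\in\{0,\dots,p-1\}$. Then
\begin{align*}
\Gamma_\tau(\bm z):=[\varpi]^{\bm z}\chi_1^{z'}\prod_{j=1}^n\Big(-p\,\tau(\varpi)^{-m_j}\,\Gamma_p(1-z^{(j)})\Big).
\end{align*}
We extend this to all $\bm z\in\Lambda_+$ with $z\in\Z_p$ by the rules
\begin{align} \label{shiftG}
\Gamma_\tau(\bm z+(1,0))=z\,\Gamma_\tau(\bm z),\qquad\Gamma_\tau(\bm z+(0,1))=\tfrac\chi{z'}\,\Gamma_\tau(\bm z).
\end{align}
In particular $\Gamma_\tau((1,1))=\chi$.
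\item For odd $p$ we put
\begin{align*}
g_\tau:=[2]^{\bm h}\Gamma_\tau(\bm h)=[2\varpi]^{\bm h}\chi_1^{\frac12}\Big(-p\,\tau(\varpi)^{\frac{1-p}2}\Gamma_p(\tfrac12)\Big)^n.
\end{align*}
For $p=2$ we put
\begin{align*}
g_\tau:=i^{\frac{1-\chi}2}(\nu i-1)^n\,\varepsilon(\tfrac i2)\exp\Big(\tfrac12\log\chi+\tfrac i2(\chi-\nu)\Big).
\end{align*}
The argument of $\exp$ lies in $2(1+i)\Z_2[i]$, so the series converges.
\item For $z\notin\Z_p$ we put
\begin{align*}
\Gamma_\tau(\bm z):=\sg(\bm z)\,g_\tau\,[z]^{\bm z-\bm h}\,\varepsilon(S(z)-z)\exp(R(\bm z)).
\end{align*}
\end{enumerate}
\end{dfn}

The factors $g_\tau$, $[z]^{\bm z-\bm h}$, $\varepsilon(S(z)-z)$ correspond to the three factors in (\ref{stirling}).
The use of pairs $(z,z')$ goes back to Dwork's treatment of Morita's function \cite{Dw}.

For $x\in\Q_p^\times$ and $y\in\Q_p$ we have $\log[x]^{\bm z}=(z-z')\log x$ and $\log\varepsilon(y)=(1-\chi)y$.
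Moreover $\op g_\tau=\frac n2$ and $\log g_\tau=\frac12\log\chi$ for every $p$.
Hence for $z\notin\Z_p$
\begin{align} \label{ordlog}
\begin{split}
\op\Gamma_\tau(\bm z)&=\tfrac n2+(z-z')\op z,\\
\log\Gamma_\tau(\bm z)&=G_p(z)-G_p(z')+z'\log\chi.
\end{split}
\end{align}

\section{Main results} \label{secmr}

\begin{thm} \label{main}
Let $p$ be any prime and let $\tau\in W_p$ with $\deg\tau\geq0$.
For all $\bm a,\bm b\in\Lambda_+$ with $(a,b)$ generic, we have
\begin{align*}
\Phi_\tau(\eta_{a,b})=\frac{\Gamma_\tau(\bm a)\Gamma_\tau(\bm b)}{\Gamma_\tau(\bm a+\bm b)}\,\eta_{a',b'}
\quad\text{in }H^1_{\mathrm{dR}}(F_N)\otimes\oqp.
\end{align*}
More generally, this quotient equals $B_\tau(\bm a,\bm b)$ for all $\bm a,\bm b\in\Lambda_+$.
Furthermore, for all $\bm z\in\Lambda_+$ and $d\in\mathbb N$,
\begin{gather}
\Gamma_\tau(\bm z)=\lim_{|c|\ra\infty}B_\tau(\bm z,\bm c)[c]^{\bm z}, \label{eulertau}\\
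\prod_{k=0}^{d-1}\Gamma_\tau(\bm z_k)=g_\tau^{d-1}[d]^{\bm h-\bm z}\,\Gamma_\tau(\bm z). \label{gausstau}
\end{gather}
\end{thm}

We write $X\sim Y$ if $X/Y\ra1$.
All limits are taken over elements of $\Lambda_+$ and are uniform in their second components.

\subsection{A characterization of $\Gamma_\tau$}

We put $\St(\bm z):=[z]^{\bm z-\bm h}\varepsilon(-z)$.
Fix $k\in\Q$ and $d\in\mathbb N$, and let $\bm w\in\Lambda_+$ have first component $w=\frac{z+k}d$.
As $|z|\ra\infty$, the number $y=\log(1+k/z)$ tends to $0$ and $y(w-\frac12)$ tends to $k/d$.
So (\ref{kummer}) gives $[1+k/z]^{\bm w-\bm h}\sim\varepsilon(k/d)$, that is,
$\St(\bm w)\sim[z/d]^{\bm w-\bm h}\varepsilon(-z/d)$.
We need two consequences:
\begin{align}
\St(\bm c+\bm z)&\sim[c]^{\bm z}\,\St(\bm c)&&(\bm z\text{ fixed},\ |c|\ra\infty), \label{St1}\\
\prod_{k=0}^{d-1}\St(\bm z_k)&\sim[d]^{\bm h-\bm z}\,\St(\bm z)&&(d\text{ fixed},\ |z|\ra\infty). \label{St2}
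\end{align}

\begin{prp} \label{char}
On the set of $\bm z\in\Lambda_+$ with $z\notin\Z_p$, the function $\Gamma_\tau$ is the only $\mathbb C_p^\times$-valued function which satisfies {\rm(\ref{gausstau})} for $d=p$ and is asymptotic to $g_\tau\St(\bm z)$ as $|z|\ra\infty$.
\end{prp}

\begin{proof}
For uniqueness, apply the argument of Proposition \ref{toy} to the quotient of two such functions.
The asymptotic property of $\Gamma_\tau$ follows from Lemma \ref{Rsmall} and $S(z)\ra0$.

Let $\Delta$ be the left side of (\ref{gausstau}) for $d=p$, divided by the right side.
By (\ref{ordlog}) and (\ref{diamond}) we have $\log\Delta=0$.
So it suffices to show that $\Delta\in1+2p\Z_p$.
Put $z_k:=\frac{z+k}p$ and $y_k:=\log(1+k/z)\in2p\Z_p$.
Since $\log z_k=\log z+y_k$, the second formula in (\ref{diamond}) says that
\begin{align*}
\sum_k(S(z_k)-z_k)-(S(z)-z)=-\sum_k(z_k-\tfrac12)y_k.
\end{align*}
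As $\sg(\bm z_k)=1$, Lemma \ref{Rsmall} gives
\begin{align*}
\Delta\in\sg(\bm z)\prod_{k=0}^{p-1}\frac{[1+k/z]^{\bm z_k-\bm h}}{\varepsilon((z_k-\frac12)y_k)}\cdot(1+2p\Z_p).
\end{align*}
Unless $p=2$ and $|z|=2$, we have $1+k/z=\exp y_k$ for all $k$, and (\ref{kummer}) finishes the proof.

If $p=2$ and $|z|=2$, then $1+1/z=-\exp y_1$, and it remains to check that $[-1]^{\bm z_1-\bm h}=\sg(\bm z)$.
For $p=2$ the definition gives $[-1]^{\bm w}=(-1)^{w'-\chi w}$.
We have $\bm z_1-\bm h=(\frac z2,\frac{z'+k'-1}2)$ with $k'\in\{0,1\}$, so the exponent is $\frac{m+k'-1}2\in\Z_2$.
It equals $\frac m2$ for even $m$ and $\frac{m-1}2$ for odd $m$.
In both cases it is congruent to $\frac{m(m-1)}2$ modulo $2$.
\end{proof}

\subsection{Proof of the formula}

The geometric input is the following proposition, which is proved in \S\ref{secas} independently of this section.

\begin{prp} \label{asymp}
\begin{enumerate}
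\item Formula {\rm(\ref{eulertau})} holds if $z\in\Z_p$ and $0<z,z'\leq1$.
\item There is a constant $g\in\oqp^\times$ such that
\begin{align*}
B_\tau(\bm a,\bm b)\sim g\,\frac{\St(\bm a)\St(\bm b)}{\St(\bm a+\bm b)}
\end{align*}
as $|a|\ra\infty$, uniformly for $|b|>|a|$.
If $p=2$, then $g=g_\tau$.
\end{enumerate}
\end{prp}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Put $F(\bm z,\bm c):=B_\tau(\bm z,\bm c)\St(\bm z+\bm c)/\St(\bm c)$, and fix $\bm z$.
By (\ref{cocycle}) and symmetry,
\begin{align*}
\frac{F(\bm z,\bm c)}{F(\bm z,\bm e)}
=\frac{B_\tau(\bm c,\bm z+\bm e)}{B_\tau(\bm z+\bm c,\bm e)}\cdot\frac{\St(\bm z+\bm c)\St(\bm e)}{\St(\bm c)\St(\bm z+\bm e)}
\qquad(\bm c,\bm e\in\Lambda_+).
\end{align*}
By Proposition \ref{asymp}-(ii), this tends to $1$ as $|c|\ra\infty$ with $|e|>|c|$.
Comparing any two elements with a third one of larger absolute value, we see that Cauchy's criterion holds.
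So, by (\ref{St1}), the limit
\begin{align*}
\tG(\bm z):=\lim_{|c|\ra\infty}F(\bm z,\bm c)=\lim_{|c|\ra\infty}B_\tau(\bm z,\bm c)[c]^{\bm z}
\end{align*}
exists in $\mathbb C_p^\times$.
Again by Proposition \ref{asymp}-(ii), we have
\begin{align} \label{tGSt}
\tG(\bm z)\sim g\,\St(\bm z)\qquad(|z|\ra\infty).
\end{align}
Relation (\ref{cocycle}) reads $B_\tau(\bm a,\bm b)=F(\bm a,\bm b+\bm c)F(\bm b,\bm c)/F(\bm a+\bm b,\bm c)$.
Letting $|c|\ra\infty$, we obtain
\begin{align} \label{cobd}
B_\tau(\bm a,\bm b)=\tG(\bm a)\tG(\bm b)/\tG(\bm a+\bm b).
\end{align}

Next put $M(\bm z):=[d]^{\bm z}\tG(\bm z)^{-1}\prod_k\tG(\bm z_k)$.
Since $(\bm z+d\bm c)_k=\bm z_k+\bm c$, substituting (\ref{cobd}) into (\ref{multB}) gives $M(\bm z)=M(\bm z+d\bm c)$.
Let $|c|\ra\infty$.
Then (\ref{tGSt}) and (\ref{St2}) show that $M(\bm z)=g^{d-1}[d]^{\bm h}$.
In other words,
\begin{align} \label{tGmult}
\prod_{k=0}^{d-1}\tG(\bm z_k)=g^{d-1}[d]^{\bm h-\bm z}\,\tG(\bm z).
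\end{align}

It remains to show that $\tG=\Gamma_\tau$ and $g=g_\tau$.
Since $c'/c\ra\chi$, it follows from (\ref{shiftB}) that $\tG$ satisfies (\ref{shiftG}).
So Proposition \ref{asymp}-(i) gives $\tG(\bm z)=\Gamma_\tau(\bm z)$ whenever $z\in\Z_p$.
For odd $p$, the case $d=2$, $\bm z=(1,1)$ of (\ref{tGmult}) now gives $g=[2]^{\bm h}\Gamma_\tau(\bm h)=g_\tau$.
For $p=2$ the equality $g=g_\tau$ is part of Proposition \ref{asymp}.
Finally, (\ref{tGSt}), (\ref{tGmult}) and Proposition \ref{char} give $\tG(\bm z)=\Gamma_\tau(\bm z)$ for $z\notin\Z_p$.
\end{proof}

\subsection{Consequences}

We recall the function $P$ of \cite[Definition 2.2]{Ka3}.
Let $z\in\frac1N\Z\cap(0,1)$ and $K=\Q(\mu_N)$, and let $\sigma_j\in\mathrm{Gal}(K/\Q)$ act on $\mu_N$ as the $j$th power.
Let $p_K$ be Shimura's period symbol and $p_{K,p}$ its $p$-adic analogue. Then
\begin{align*}
P(z):=\frac{\Gamma(z)}{\sqrt{2\pi}}\cdot\frac{(2\pi i)_p^{\frac12-z}\,p_{K,p}(\mathrm{id},\Xi_z)}{(2\pi i)^{\frac12-z}\,p_K(\mathrm{id},\Xi_z)},
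\qquad\Xi_z:=\sum_{(j,N)=1}(\tfrac12-\langle jz\rangle)\sigma_j.
\end{align*}
This is well defined modulo $\mu_\infty$.
For $z\notin\Z_p$, let $\Gamma_p(z)$ be a unit of $\oqp$ whose logarithm is $G_p(z)$.
For odd $p$ this agrees modulo $\mu_\infty$ with the function of \cite[\S4]{Ka1}.

\begin{crl} \label{kashio}
Let $p$ be any prime, and let $(z,z')\in\Lambda$ with $0<z,z'<1$.
\begin{enumerate}
\item If $z\in\Z_p$ and $\deg\tau=1$, then
$\displaystyle\Gamma_p(z')\equiv p^{\frac12-z}\frac{P(z')}{\Phi_\tau(P(z))}\bmod\mu_\infty$.
\item If $z\notin\Z_p$, then
$\displaystyle\frac{\Gamma_p(z')}{\Gamma_p(z)}\equiv p^{(z-z')\op z}\frac{P(z')}{\Phi_\tau(P(z))}\bmod\mu_\infty$.
\end{enumerate}
\end{crl}

\begin{proof}
All congruences are modulo $\mu_\infty$.
Put $\Xi_{a,b}:=\sum_jw_{a,b}(-j)\sigma_j$.
In the generic case this is the CM-type attached to $\eta_{a,b}$; otherwise it is a multiple of $\sum_j\sigma_j$.
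The defining properties of the period symbols \cite[Proposition 2.1]{Ka3} give, in all cases,
\begin{align*}
\fB(a,b)\equiv B(a,b)\,\frac{(2\pi i)_p^{w_{a,b}(-1)}p_{K,p}(\mathrm{id},\Xi_{a,b})}{(2\pi i)^{w_{a,b}(-1)}p_K(\mathrm{id},\Xi_{a,b})}.
\end{align*}
We multiply these for $(a,b)=(lz,z)$, $1\leq l<N$.
Since $\sum_lw_{lz,z}(-j)=N(1-\langle jz\rangle)$ and $\Gamma(z)^N=(Nz-1)!\prod_lB(lz,z)$, we find
\begin{align*}
P(z)^N\equiv(Nz-1)!\,(2\pi i)_p^{-\frac N2}\prod_{l=1}^{N-1}\fB(lz,z).
\end{align*}
By Theorem \ref{main} we have $\prod_lB_\tau(l\bm z,\bm z)=\Gamma_\tau(\bm z)^N/\Gamma_\tau(N\bm z)$.
By (\ref{shiftG}) we have $\Gamma_\tau(N\bm z)=\chi^{Nz'}(Nz-1)!/(Nz'-1)!$. Hence
\begin{align*}
\Phi_\tau(P(z))/P(z')\equiv q^{-\frac12}\chi^{-z'}\Gamma_\tau(\bm z).
\end{align*}
An element of $\oqp^\times/\mu_\infty$ is determined by its valuation and its logarithm.
So (ii) follows from (\ref{ordlog}).
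In case (i), Definition \ref{gammatau} and $\Gamma_p(z')\Gamma_p(1-z')=\pm1$ give $\op\Gamma_\tau(\bm z)=1-z$ and $\log\Gamma_\tau(\bm z)=z'\log\chi-\log\Gamma_p(z')$, as required.
\end{proof}

Part (i) is the conclusion of \cite[Corollary 3.6]{Ka3} with both constants equal to $1$.
For $p=2$ and $n=0$, the first line of (\ref{ordlog}) recovers the valuations computed in \cite[\S3]{Ob}.

\begin{rmk}
Here is a check on the roots of unity, which is not used elsewhere.
Let $p=2$, $n=1$, $\chi=1$ and $\bm a=\bm b=(\frac14,\frac14)$.
The form $\eta_{\frac14,\frac14}$ comes from the curve $Y^4=t(1-t)$, whose Jacobian is $y^2=x^3+x$.
We have $2S(\frac14)-S(\frac12)\equiv\frac32\bmod4$ and $\exp(6+2i)\equiv-1-2i\bmod(1+i)^7$.
So Theorem {\rm\ref{main}} gives
\begin{align*}
B_\tau(\bm a,\bm a)=(i-1)\,\varepsilon(\tfrac{3+i}2)=(i-1)\,\frac{\tau(\sqrt[4]{-1-2i})}{\sqrt[4]{-1-2i}}.
\end{align*}
Let $\tau$ correspond to the uniformizer $i^k(i-1)$ of $\Q_2(i)$ under local reciprocity.
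By the product formula for the quartic Hilbert symbol, the last quotient is the quartic residue symbol of $i^k(i-1)$ modulo $1+2i$, which is $i^k$.
Thus the eigenvalue is the uniformizer itself, as the theory of complex multiplication predicts.
\end{rmk}

\section{On the $p$-adic asymptotics} \label{secas}

We now prove Proposition \ref{asymp}.
Let $\mathcal A$ be the ring of power series in $u$ whose coefficients are bounded and lie in some finite extension of $\Q_p$.
For power series $L,L'$ we write $L\approx L'$ if $L-L'\in\mathcal A$.
We write $L^\tau$ for the result of applying $\tau$ to the coefficients of $L$.

\subsection{Restriction to a disc}

The following principle is due to Katz \cite[\S\S5, 6]{Kz1} and Coleman \cite[Theorem 4.1]{Co}.
We state it for an arbitrary disc, so that no model of the curve is needed.

\begin{lmm} \label{disc}
Let $C$ be a smooth projective geometrically connected curve over $\Q_p$ whose Jacobian has potentially good reduction.
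Let $\eta,\eta'$ be differentials of the second kind, regular on an affine open set $U$, whose classes satisfy $\Phi_\tau(\eta)=\beta\eta'$ with $\beta\in\oqp$.
Let $f\in U(\mathcal A)$, and let $L,L'$ be the primitives of $f^*\eta,f^*\eta'$ without constant term. Then
\begin{align*}
L^\tau(u^q)\approx\beta L'(u).
\end{align*}
\end{lmm}

\begin{proof}
Choose a finite Galois extension $K/\Q_p$ over which all the data are defined, $C$ has a point, and the Jacobian extends to an abelian scheme $\mathcal J$ over $\mathcal O_K$.
Put $\mathcal R:=\mathcal O_K[[u]]$.
Composing with the Abel--Jacobi map, we regard $f$ as a point of $\mathcal J(\mathcal R[\frac1p])$.
It extends to $\mathcal J(\mathcal R)$, because it is given by a line bundle on the dual abelian scheme, and line bundles on a regular scheme extend from open subsets.
So we have a pullback map
\begin{align*}
f^*\colon H^1_{\mathrm{dR}}(\mathcal J)\otimes K\ra(\mathcal R\,du/d\mathcal R)\otimes K,
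\end{align*}
which sends the classes of $\eta,\eta'$ to those of $dL,dL'$.

Let $\phi$ be the relative $q$-Frobenius from the special fibre of $\mathcal J$ to that of its conjugate $\mathcal J^\tau$.
For large $l$, the homomorphism $p^l\phi$ lifts to a homomorphism $\phi_l$ over $\mathcal O_K/p$ \cite[Lemma 1.1.3]{Kz2}.
It acts on de Rham cohomology through crystalline cohomology over $\mathcal O_K$.
By the functoriality of the Berthelot--Ogus isomorphism, $p^l\Phi_\tau(\xi)=\phi_l^*(\xi^\tau)$ for every class $\xi$.

The points $\phi_l\circ f$ and $p^l\cdot f^\tau(u^q)$ of $\mathcal J^\tau(\mathcal R/p)$ agree modulo the maximal ideal of $\mathcal O_K$.
The kernel of this reduction is killed by a power of $p$, so they are equal after $l$ is increased.
Pullback of de Rham classes to $\mathcal R$ depends only on the morphism modulo $p$, and is compatible with $\phi_l^*$.
Therefore $f^*\Phi_\tau(\xi)$ is obtained from $(f^*\xi)^\tau$ by substituting $u^q$ for $u$.
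Taking $\xi=\eta$ gives the lemma.
\end{proof}

This determines $\beta$ whenever $L$ is unbounded.
In this connection we note the following.
Let $z\in\Z_p-\Z$, and let $k_l$ be the integer with $0\leq k_l<p^l$ and $k_l\equiv-z\bmod p^l$. Then
\begin{align} \label{unbdd}
\left|\frac{\varpi^{k_l}}{k_l!\,(z+k_l)}\right|\ra\infty\qquad(l\ra\infty).
\end{align}
Indeed, $\op(\varpi^k/k!)$ is the sum of the $p$-adic digits of $k$ divided by $p-1$, and infinitely many digits of $-z$ differ from $p-1$.

\subsection{Euler's limit}

\begin{proof}[Proof of Proposition {\rm\ref{asymp}-(i)}]
For $\bm z=(1,1)$ we have $B_\tau(\bm z,\bm c)[c]^{\bm z}=c'/c\ra\chi$.
So let $0<z,z'<1$ and $|c|>1$.
Let $N$ be the least common denominator of $z$ and $c$, so that $|Nc|=1$.
Choose $\xi$ with $\xi^N=\varpi/c$, and put
\begin{align*}
x=\xi u,\qquad y=(1-\varpi u^N/c)^{1/N}.
\end{align*}
The coefficients of the binomial series $y$ have absolute values $|\varpi^k/k!|\leq1$.
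So this is an $\mathcal A$-valued point of the affine Fermat curve.
The primitives of $\eta_{z,c}$ and $\eta_{z',c'}$ are
\begin{align*}
L&=\xi^{Nz}\sum_{k\geq0}\frac{(-\varpi)^k}{k!}\prod_{j=1}^k\Big(1-\frac jc\Big)\frac{u^{N(z+k)}}{z+k},\\
L'&=\xi^{Nz'}\sum_{k\geq0}\frac{(-\varpi c'/c)^k}{k!}\prod_{j=1}^k\Big(1-\frac j{c'}\Big)\frac{u^{N(z'+k)}}{z'+k}.
\end{align*}
Put $k^{(0)}:=k$ and $k^{(j)}:=pk^{(j-1)}+m_j$.
Then $z^{(j)}+k^{(j)}=p^j(z+k)$.
We write $k'$ for $k^{(n)}$.
The ratio of the coefficients of $u^{qN(z+k)}$ in $L^\tau(u^q)$ and in $L'(u)$ lies in
\begin{align} \label{ratio}
q\,[\varpi/c]^{\bm z}\,\frac{\tau(-\varpi)^k\,k'!}{k!\,(-\varpi\chi)^{k'}}\cdot(1+c^{-1}\Z_p),
\end{align}
because $c'/c\in\chi(1+c^{-1}\Z_p)$.
By Lemma \ref{disc} and (\ref{unbdd}), this ratio tends to $B_\tau(\bm z,\bm c)$ as $k$ runs through the $k_l$.

The definition of $\Gamma_p$ and the equation $\varpi^{p-1}=-p$ give
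\begin{align*}
\frac{(-\omega\varpi)^{k^{(j-1)}}\,k^{(j)}!}{k^{(j-1)}!\,(-\omega\varpi)^{k^{(j)}}}=-(\omega\varpi)^{-m_j}\,\Gamma_p(k^{(j)}+1).
\end{align*}
We multiply these for $1\leq j\leq n$, and use $\tau(\varpi)=\omega\varpi$, $\chi=\omega\chi_1$ and $k^{(j)}\ra-z^{(j)}$.
Then (\ref{ratio}) shows that
\begin{align*}
B_\tau(\bm z,\bm c)[c]^{\bm z}\in\Gamma_\tau(\bm z)(1+c^{-1}\Z_p),
\end{align*}
which proves the assertion.
\end{proof}

\subsection{The Gaussian integral}

We consider $e^{-X^2/2}$ on the disc $X=X_0+\rho u$, $|u|<1$, where
\begin{align*}
(\rho,X_0):=
\begin{cases}
(\sqrt{2\varpi},\,0) & (p\neq2),\\
(\sqrt2,\,\frac{1-i}{\sqrt2}) & (p=2).
\end{cases}
\end{align*}
For $p=2$ the disc does not contain the critical point $X=0$.
It corresponds to a residue disc on the component of the stable reduction found by Obus \cite[\S3.1]{Ob}, although we do not use this fact.
For $\lambda\in\Z_p^\times$ we define power series in $u$ by
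\begin{align*}
E_\lambda(u):=\exp\big(-\tfrac\lambda2(X^2-X_0^2)\big),\qquad L_\lambda(u):=\int_0^uE_\lambda(v)\,dv,
\end{align*}
and we put $E:=E_1$.

For odd $p$ we have $E_\lambda=\exp(-\lambda\varpi u^2)$, which has integral coefficients.
The series $L_\lambda$ is unbounded by (\ref{unbdd}) with $z=\frac12$.

For $p=2$ put $\alpha:=i-1$.
Let $\AH(u)=\exp(\sum_{j\geq0}u^{2^j}/2^j)\in\Z_2[[u]]$ be the Artin--Hasse series. Then
\begin{align*}
E=\exp(\alpha u-u^2)=\AH(iu)/\AH(u)\in1+\alpha u\Z_2[i][[u]],
\end{align*}
so $E_\lambda=E^\lambda$ again has integral coefficients.
This is a $\pi$-exponential of the kind studied by Robba, Matsuda and Pulita; see \cite{Pu}.
We compute its Frobenius structure by Dwork's trace method.

\begin{lmm} \label{two}
Let $p=2$. Then $L_1$ is unbounded, and
\begin{align*}
L_1^\tau(u^q)\approx i^{\frac{1-\nu}2}(\nu i-1)^n\exp\Big(\tfrac12\log\chi+\tfrac i2(\chi-\nu)\Big)L_\chi(u).
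\end{align*}
In particular $L_\chi$ is unbounded.
\end{lmm}

\begin{proof}
For $r>1$, let $V_r$ be the Banach space of series $\sum c_ku^k$ over $\Q_2(i)$ with $|c_k|r^k\ra0$, normed by $\max|c_k|r^k$.
Put $D:=\frac d{du}+\alpha-2u$, so that $(Ef)'=E\cdot Df$.

\emph{Step 1: reduction modulo $D$.}
Since $D$ raises degrees by one, every polynomial can be written uniquely as $f=I(f)+DJ(f)$, with $I(f)$ a constant and $J(f)$ a polynomial.
We claim that $I$ and $J$ extend to continuous maps $V_r\ra\Q_2(i)$ and $V_r\ra V_s$ for all $1<s<r$.

Write $E^{-1}=\sum A_ju^j$ and $E^{-1}L_1=\sum C_ju^j$. Then $|A_j|\leq1$ and $|C_j|\leq j$.
As $D(E^{-1})=0$ and $D(E^{-1}L_1)=1$, both sequences satisfy $(j+1)y_{j+1}+\alpha y_j-2y_{j-1}=0$ for $j\geq1$.
By induction, $A_{k-1}C_k-A_kC_{k-1}=(-2)^{k-1}/k!$.
The series $A_kE^{-1}L_1-C_kE^{-1}$ has no term of degree $k$.
So its truncation $P_k:=\sum_{j<k}(A_kC_j-C_kA_j)u^j$ satisfies
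\begin{align*}
DP_k=A_k-\frac{(-2)^k}{k!}u^k\qquad(k\geq1).
\end{align*}
Since $|k!/2^k|\leq k+1$, we get $|I(u^k)|\leq k+1$, and the coefficients of $J(u^k)$ have absolute value at most $k(k+1)$.
This proves the claim.
By continuity we have $f=I(f)+DJ(f)$, $I(Df)=0$ and $J(Df)=f$ for all $f\in V_r$.

\emph{Step 2: the splitting function.}
Put $\Theta(u):=E(u)/E(u^2)=\exp(\alpha u-iu^2+u^4)$.
Comparing logarithms, we find
\begin{gather*}
\Theta=\AH(\alpha u)\,\AH(2u^4)\exp(-Q),\\
Q:=\sum_{j\geq3}\frac{(\alpha u)^{2^j}}{2^j}+\sum_{j\geq1}\frac{(2u^4)^{2^j}}{2^j}=4u^8+20u^{16}+\cdots.
\end{gather*}
The series $Q$ lies in $4\Z_2[[u]]$ and converges for $|u|<2^{1/4}$.
Hence, for $s>1$ close to $1$, the series $\Theta$ lies in $V_s$ and has norm $1$.
We fix such an $s$, and an $r$ with $s<r<s^2<\sqrt2$.
We have $\Theta(1)^4=\exp(4(\alpha-i+1))=1$.
Since $\AH(u)=1+u+u^2+\frac23u^3+\cdots$, we also have $\Theta(1)\equiv(1+\alpha+\alpha^2)(1+2)\equiv i\bmod4$.
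Therefore $\Theta(1)=i$.

\emph{Step 3: the eigenvalue.}
For $e=0,1$ put $\psi_e(\sum c_ku^k):=\sum c_{2k+e}u^k$ and $T_ef:=\psi_e(\Theta f)$.
Then $T_e$ maps $V_s$ continuously to $V_{s^2}$, so $T_e\colon V_s\ra V_r$ is compact.
As an operator on $V_s$, $T_0$ has norm at most $1$.
The identities $\psi_e(Ef)=E\,T_ef$ and $\psi_1(f')=2(\psi_0f)'$ give $T_1D=2DT_0$.
Hence, on $V_r$,
\begin{align*}
T_1f=I(f)\,T_1(1)+2DT_0J(f).
\end{align*}
We take traces.
By \cite[\S5]{Se}, the trace of $DT_0\circ J$ on $V_r$ equals that of $J\circ DT_0=T_0$ on $V_s$.
Summing the diagonal entries in the monomial basis, we get $\Tr\,T_0=\Theta(1)$ and $\Tr\,T_1=\Theta(1)-1$.
Therefore
\begin{align*}
\mu:=I(T_1(1))=\Tr\,T_1-2\,\Tr\,T_0=-1-i.
\end{align*}
Put $f_0:=J(T_1(1))\in V_s$.
Then $2(\psi_0L_1)'=\psi_1E=E\,T_1(1)=\mu E+(Ef_0)'$.
As $\mu\neq2$, we can add a constant to $L_1$ so that the resulting series $L$ satisfies
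\begin{align} \label{eigen}
2\psi_0L=\mu L+Ef_0.
\end{align}
The coefficients of $L$ of odd degree are integral, so $L(u)\approx(\psi_0L)(u^2)$.
Since $2/\mu=i-1$, it follows that
\begin{align} \label{frob}
L_1(u^2)\approx(i-1)L_1(u).
\end{align}
Suppose that $L$ is bounded.
Since $|2/\mu|<1$, iterating (\ref{eigen}) gives $L=Ef$ with $f=-\mu^{-1}\sum_{j\geq0}(2/\mu)^jT_0^jf_0\in V_s$.
Then $Df=1$, which contradicts $I(1)=1$.
So $L_1$ is unbounded.

\emph{Step 4: change of $\lambda$.}
Let $\lambda=1+4v$ with $v\in\Z_2$.
Then $E_\lambda=EH$ with $H:=\exp(4v(\alpha u-u^2))\in V_r$.
By Step 1, $L_\lambda\approx I(H)L_1$.
Put $w:=u-\frac\alpha2$, so that $\alpha u-u^2=-w^2-\frac i2$ and $D(w^k)=kw^{k-1}-2w^{k+1}$.
Then $I(w^{2k})=\frac12\cdot\frac32\cdots\frac{2k-1}2$.
Hence, as formal power series in $v$,
\begin{align*}
I(H)=(1+4v)^{-\frac12}e^{-2iv}=\exp\big(-\tfrac12\log(1+4v)-2iv\big).
\end{align*}
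Both sides converge for $|v|\leq1$; on the right, the exponent has all its coefficients in $2(1+i)\Z_2[i]$.
Thus
\begin{align} \label{lambda}
L_1\approx\exp\big(\tfrac12\log\lambda+\tfrac i2(\lambda-1)\big)L_\lambda\qquad(\lambda\equiv1\bmod4).
\end{align}
If $\nu=1$, the lemma follows from (\ref{frob}) and (\ref{lambda}) with $\lambda=\chi$.
Let $\nu=-1$.
Then $E_{-\chi}^\tau(iu)=E_\chi(u)$, so $L_{-\chi}^\tau(iu)=iL_\chi(u)$.
Moreover $L_{-\chi}^\tau(iu)\approx L_{-\chi}^\tau(u)$, because the coefficients whose degree is not divisible by $4$ are bounded.
Now the lemma follows by applying $\tau$ to (\ref{frob}) and to (\ref{lambda}) with $\lambda=-\chi$.
\end{proof}

\subsection{Stirling's formula}

Let $p$ again be arbitrary.
Let $\|\ \|$ be the supremum norm for power series in $X$ which converge on $|X|\leq p$ and have coefficients in a finite extension of $\Q_p$.

\begin{lmm} \label{reduce}
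For such a series $H$ and $\lambda\in\Z_p^\times$, there is a constant $c$ with $|c-1|\leq\|H-1\|$ and
\begin{align*}
\int_0^uE_\lambda(v)H(X_0+\rho v)\,dv\approx cL_\lambda(u).
\end{align*}
\end{lmm}

\begin{proof}
Any such series $H_1$ can be written as $H_1(0)-\lambda Xf$ with $\|f\|\leq\|H_1\|/p$.
Then $H_1=H_1(0)+(f'-\lambda Xf)-f'$, where $\|f'\|\leq\|H_1\|/p^2$.
We start with $H_1=H-1$ and repeat this for the remainder.
In the limit we get $H=c+(f'-\lambda Xf)$ with $|c-1|\leq\|H-1\|$ and $f$ convergent on $|X|\leq p$.
Finally, $E_\lambda\cdot(f'-\lambda Xf)\,dX=d(E_\lambda f)$, and $E_\lambda f\in\mathcal A$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{asymp}-(ii)}]
Let $|b|>|a|$, with $|a|$ large.
Let $N$ be the least common denominator of $a$ and $b$, so that $|N|=|b|^{-1}$.
Let $C$ be the smooth projective model of $Y^N=t^{Na}(1-t)^{Nb}$.
It is a quotient of $F_N$ via $Y=x^{Na}y^{Nb}$.
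Choose an integer $j$ such that $\tau$ acts on $\mu_N$ as the $j$th power.
Then $j\equiv\chi\bmod N\Z_p$, and $l_1:=a'-ja$, $l_2:=b'-jb$ are integers.
The forms
\begin{align*}
\eta_{a,b}=\frac{Y\,dt}{t(1-t)},\qquad\eta_{a',b'}=\frac{Y^jt^{l_1}(1-t)^{l_2}\,dt}{t(1-t)}
\end{align*}
are defined on $C$ and regular where $t\neq0,1,\infty$.
Pullback to $F_N$ is injective and commutes with $\Phi_\tau$, so (\ref{entry}) holds on $C$.

Put $t_0:=\frac a{a+b}$, $\kappa:=\sqrt{\frac{a+b}{ab}}$, $\delta_1:=(1-t_0)\kappa$ and $\delta_2:=t_0\kappa$.
We introduce the coordinate $X$ by
\begin{align*}
t=t_0(1+\delta_1X),\qquad\text{so that}\qquad1-t=(1-t_0)(1-\delta_2X).
\end{align*}
We have $a\delta_1=b\delta_2$, $a\delta_1^2=1-t_0$, $b\delta_2^2=t_0$ and $|\delta_1|,|\delta_2|\leq|a|^{-1/2}$. Hence
\begin{align*}
a\log(1+\delta_1X)+b\log(1-\delta_2X)=-\tfrac12X^2+Z(X),
\end{align*}
where $Z$ begins in degree $3$, and its coefficient of $X^k$ has absolute value at most $k|a|^{1-k/2}$.
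So $\|Z\|\ra0$ as $|a|\ra\infty$, uniformly in $b$.

Let $\theta:=1$ for odd $p$.
For $p=2$, let $\theta$ be an $8$th root of $\exp(4i)$.
In both cases $|\theta-1|<1$ and $\log\theta=-X_0^2/2$.
Moreover $(\theta E)^l=\exp(-lX^2/2)$ for $l\in8\Z_p$, where $X=X_0+\rho u$.
Fix $N$th roots of $t_0$ and $1-t_0$, and use them to define fractional powers.
Since $N\in8\Z_p$, the formula
\begin{align*}
Y=t_0^a(1-t_0)^b\,\theta E(u)\exp(Z(X))
\end{align*}
defines an $\mathcal A$-valued point of the affine curve $t\neq0,1,\infty$.
At this point,
\begin{align*}
\eta_{a,b}&=t_0^a(1-t_0)^b\,\kappa\rho\,\theta\,E_1(u)H_1(X)\,du,\\
\eta_{a',b'}&=t_0^{a'}(1-t_0)^{b'}\,\kappa\rho\,\theta^\chi E_\chi(u)H_2(X)\,du,
\end{align*}
where
\begin{align*}
H_1&:=\exp(Z)\,(1+\delta_1X)^{-1}(1-\delta_2X)^{-1},\\
H_2&:=\exp\big(jZ-\tfrac{j-\chi}2X^2\big)(1+\delta_1X)^{l_1-1}(1-\delta_2X)^{l_2-1}.
\end{align*}
Both $\|H_1-1\|$ and $\|H_2-1\|$ tend to $0$ as $|a|\ra\infty$, uniformly in all the other data.
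By Lemmas \ref{disc} and \ref{reduce}, there are constants $c_1,c_2$, tending uniformly to $1$, such that
\begin{align*}
[t_0]^{\bm a}[1-t_0]^{\bm b}\,\frac{\tau(\kappa\rho)}{\kappa\rho}\,\varepsilon(-\tfrac12X_0^2)\,\frac{\tau(c_1)}{c_2}\,L_1^\tau(u^q)\approx B_\tau(\bm a,\bm b)\,L_\chi(u).
\end{align*}
In particular $L_1^\tau(u^q)\approx g_0L_\chi(u)$ for some $g_0\neq0$.
As $L_\chi$ is unbounded, $g_0$ is unique, and so does not depend on $\bm a,\bm b$.
Since
\begin{align*}
[t_0]^{\bm a}[1-t_0]^{\bm b}\,\frac{\tau(\kappa)}\kappa=\frac{\St(\bm a)\St(\bm b)}{\St(\bm a+\bm b)},
\end{align*}
we obtain the required asymptotic formula with
\begin{align*}
g=\frac{\tau(\rho)}\rho\,\varepsilon(-\tfrac12X_0^2)\,g_0.
\end{align*}
For $p=2$, the constant $g_0$ is given by Lemma \ref{two}.
In this case $X_0=\rho(1-i)/2$ is an $8$th root of unity with $X_0^2=-i$, so
\begin{align*}
\frac{\tau(\rho)}\rho\,i^{\frac{1-\nu}2}=\frac{\tau(X_0)}{X_0}=i^{\frac{1-\chi}2}.
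\end{align*}
Hence $g=g_\tau$.
\end{proof}

\begin{thebibliography}{Ka3}

\bibitem[An]{An} G. W. Anderson, The hyperadelic gamma function, \emph{Invent. Math.} \textbf{95} (1989), 63--131.

\bibitem[Ba]{Ba} F. Baldassarri, \'Etale and crystalline beta and gamma functions via Fontaine's periods, \emph{Rend. Lincei Mat. Appl.} \textbf{17} (2006), 175--198.

\bibitem[BO]{BO} P. Berthelot and A. Ogus, $F$-isocrystals and de Rham cohomology I, \emph{Invent. Math.} \textbf{72} (1983), 159--199.

\bibitem[Bl]{Bl} D. Blasius, A $p$-adic property of Hodge classes on abelian varieties, in \emph{Motives}, Proc. Sympos. Pure Math. \textbf{55}, Part 2 (1994), 293--308.

\bibitem[Co]{Co} R. Coleman, On the Frobenius matrices of Fermat curves, in \emph{$p$-adic Analysis}, Lecture Notes in Math. \textbf{1454} (1990), 173--193.

\bibitem[CM]{CM} R. Coleman and W. McCallum, Stable reduction of Fermat curves and Jacobi sum Hecke characters, \emph{J. Reine Angew. Math.} \textbf{385} (1988), 41--101.

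\bibitem[Cz]{Cz} P. Colmez, P\'eriodes des vari\'et\'es ab\'eliennes \`a multiplication complexe, \emph{Ann. of Math.} \textbf{138} (1993), 625--683.

\bibitem[De]{De} P. Deligne, Hodge cycles on abelian varieties, in \emph{Hodge Cycles, Motives, and Shimura Varieties}, Lecture Notes in Math. \textbf{900} (1982), 9--100.

\bibitem[Di]{Di} J. Diamond, The $p$-adic log gamma function and $p$-adic Euler constants, \emph{Trans. Amer. Math. Soc.} \textbf{233} (1977), 321--337.

\bibitem[Dw]{Dw} B. Dwork, On the Boyarsky principle, \emph{Amer. J. Math.} \textbf{105} (1983), 115--156.

\bibitem[Gr]{Gr} B. H. Gross, On the periods of abelian integrals and a formula of Chowla and Selberg (with an appendix by D. E. Rohrlich), \emph{Invent. Math.} \textbf{45} (1978), 193--211.

\bibitem[Ka1]{Ka1} T. Kashio, Fermat curves and a refinement of the reciprocity law on cyclotomic units, \emph{J. Reine Angew. Math.} \textbf{741} (2018), 255--273; arXiv:1502.04397.

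\bibitem[Ka2]{Ka2} T. Kashio, On a common refinement of Stark units and Gross-Stark units, arXiv:1706.03198.

\bibitem[Ka3]{Ka3} T. Kashio, Note on Coleman's formula for the absolute Frobenius on Fermat curves, \emph{Ann. Inst. Fourier} \textbf{74} (2024), 1229--1250. We follow the numbering of arXiv:1904.02879.

\bibitem[Kz1]{Kz1} N. M. Katz, Crystalline cohomology, Dieudonn\'e modules, and Jacobi sums, in \emph{Automorphic Forms, Representation Theory and Arithmetic} (Bombay, 1979), Springer (1981), 165--246.

\bibitem[Kz2]{Kz2} N. M. Katz, Serre--Tate local moduli, in \emph{Surfaces alg\'ebriques}, Lecture Notes in Math. \textbf{868} (1981), 138--202.

\bibitem[Ob]{Ob} A. Obus, On Colmez's product formula for periods of CM-abelian varieties, \emph{Math. Ann.} \textbf{356} (2013), 401--418; arXiv:1107.0684.

\bibitem[Ot]{Ot} N. Otsubo, On the regulator of Fermat motives and generalized hypergeometric functions, \emph{J. Reine Angew. Math.} \textbf{660} (2011), 27--82.

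\bibitem[Pu]{Pu} A. Pulita, Rank one solvable $p$-adic differential equations and finite abelian characters via Lubin--Tate groups, \emph{Math. Ann.} \textbf{337} (2007), 489--555.

\bibitem[Se]{Se} J.-P. Serre, Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques, \emph{Publ. Math. IH\'ES} \textbf{12} (1962), 69--85.

\end{thebibliography}

\end{document}
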